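# Static Vortex–Antivortex Lattices for Ultracold Atoms below the Pearl Length

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that neutral atoms can be held in a two-dimensional lattice between two superconducting films carrying pinned rows of vortices and antivortices. The only applied field is static and uniform, and the lattice has no field zeros and can be of any size. Its period is half that of the magnetic pattern, so the atoms can sit twice as far from the surfaces as above a single film. With the van der Waals attraction included, we prove within London theory that a trap exists for metastable helium at a lattice constant $a\approx3.2\sqrt{\Lambda\xi}$. Here $\Lambda$ is the Pearl length and $\xi$ the coherence length. Earlier vortex lattices required $a\gtrsim\Lambda$. Both the scaling with $\Lambda\xi$ and the dependence of the confinement on distance are optimal. For $\Lambda=100$ nm and $\xi\approx2$ nm, the area per site shrinks from $150\times150$ to $52\times78\ \mathrm{nm}^2$.

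---

The energy scales of an atomic Hubbard simulator are set by the recoil energy $E_R=\pi^2\hbar^2/(2ma^2)$, where $m$ is the atomic mass [1]. A smaller lattice constant $a$ therefore relaxes the demands on temperature and coherence. Near fields allow $a$ to go well below an optical wavelength. However, a field of period $a$ decays as $e^{-2\pi z/a}$, which forces the atoms close to a surface that attracts them.

Romero-Isart *et al.* [2] proposed using the field of superconducting vortices pinned at an array of holes (antidots). Their scheme has four restrictions.

- It requires $a\gtrsim\Lambda=\lambda^2/d$, where $\lambda$ is the penetration depth and $d$ the film thickness.
- Its traps are field zeros, which a rapidly rotating field must remove.
- The zeros are created by a perpendicular bias, which cannot change the mean field above an extended periodic lattice [see Supplemental Material (SM)].
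- It omits the van der Waals energy, which reaches $47E_R$ for $^6$Li at 15 nm above a 30 nm lattice.

Later work on vortices pinned in nanodisks gives trap spacings of a few hundred nanometers [3]. With magnetized films, atoms have been trapped at a period of 700 nm [4]. Designs that include the surface force reach 250 nm [5] and 100 nm, or 50 nm along one axis for a special bias [6]. An optical scheme based on vacuum forces reaches 50 nm [7].

Here we remove all four restrictions by placing the atoms between two flux-neutral films. Several ingredients are known. Periodic magnetic mirrors, and guides formed above or between them, go back to early atom optics [8]. Static biases that remove field zeros are standard in magnetic lattices [9], and two electrode planes have been proposed for ion arrays [10]. Our contribution is a two-dimensional vortex lattice built from these ingredients, a proof that it traps against the surface force, and two bounds on what any such design can achieve.

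Consider two identical films whose inner faces lie at $z=\pm z_0$. In the lower film, the antidots form rows along $x$ at $y=ja$, with $j$ an integer. Each antidot holds one flux quantum $\Phi_0$, positive in even rows and negative in odd rows. A row has $N\ge2$ antidots per period $a_x=3a/2$, with mean spacing $s=a_x/N$. The antidots are slightly bunched within each period, and odd rows are shifted by $a_x/2$. The upper film has the same holes with opposite flux.

Define $k=\pi/a$, $q=2\pi/a_x=4k/3$ and $\Delta=kz_0$. We measure energies in units of $E_R$ and fields in units of $E_R/\mu$, where $\mu$ is the atomic magnetic moment. With a bias $B$ along $x$, the field in the gap is

$$
\mathbf B=\begin{pmatrix}B+b_2\cosh qz\,\sin qx\\ b_1\cosh kz\,\sin ky\\ -b_1\sinh kz\,\cos ky-b_2\sinh qz\,\cos qx\end{pmatrix}+\delta\mathbf b. \tag{1}
$$

The term $\delta\mathbf b$ collects the higher harmonics. The amplitude $b_2$ is set by the bunching, while

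$$
b_1=Ae^{-\Delta},\qquad A=\frac{4\mathcal M\,a/s}{1+2k\Lambda_k},\qquad \mathcal M=\frac{\mu}{\mu_B}\frac{m}{\pi m_e}. \tag{2}
$$

Here $\mu_B$ is the Bohr magneton and $m_e$ the electron mass. The length $\Lambda_k$ reduces to $\Lambda$ for a thin film and is given for any thickness in the SM.

A low-field-seeking atom that follows the field adiabatically sees the potential

$$
V=|\mathbf B|-B+U(z)-U(0),
$$

where $U$ is the van der Waals energy. We characterize $U$ by $w=C_3/(a^3E_R)$, with $C_3$ the coefficient of a perfect conductor. The $b_1$ terms contribute $b_1^2(\sin^2ky+\sinh^2kz)$ to $|\mathbf B|^2$. They create guides with spacing $a$, although the field has period $2a$. The $b_2$ terms divide each guide into sites. By symmetry, the surface force vanishes in the plane of the sites.

Our main result is the following. Choose $B=100$, $b_1=46$ and $b_2=1.3$, so that $\Delta=\ln(A/46)$. Suppose that

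$$
\Delta\ge3.7,\qquad w\le3\left(\frac{\Delta}{3.7}\right)^5,\qquad 1+\frac1{2k\Lambda_k}\le1.09\,e^{\Delta-3.7}. \tag{3}
$$

Then, with all harmonics included:

1. At $z=0$, $V$ is within $0.1$ of $\sqrt{(100+1.3\sin qx)^2+46^2\sin^2ky}-100$. This is a rectangular lattice with spacings $a_x$ and $a$.
2. The field obeys $|\mathbf B|>96$ throughout $k|z|\le2.6$.
3. The potential obeys $V>66$ everywhere on the planes $k|z|=2.25$.
4. The ground-state energy of an atom confined between these planes is below $7.5$.

The proof is in the SM.

The first condition in Eq. (3) means $A\ge1861$. For a thin film with $\Lambda\gg s$, it is met at $a\approx54\sqrt{\Lambda s/\mathcal M}$. We take $s\ge16\xi$, which keeps the currents well below depairing and, by an estimate in the SM, keeps the vortices pinned.

Metastable helium, $^4\mathrm{He}(2^3S_1)$, is a convenient atom because it is light and has no hyperfine structure. It has $\mathcal M=4650$ and $wa=149$ nm [11]. The other two conditions then hold for $a\ge50$ nm and $\Lambda\ge2a$, and we obtain

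$$
a\approx3.2\sqrt{\Lambda\xi}. \tag{4}
$$

Table I lists examples. For the first row, the bias is 16 mT and the site density is 5.5 times that of Ref. [2]. For $\Lambda=1\ \mu$m the factor is 39. With $^6$Li in its stretched state, the first row becomes $70\times105\ \mathrm{nm}^2$.

**Table I.** Lattices for metastable helium that satisfy statements 1–4. Lengths are in nm. The last column is the lattice constant $3\Lambda/2$ used in Ref. [2].

| Film | $N$ | $a\times a_x$ | $2z_0$ | $s$ | $A$ | $w$ | $E_R/2\pi\hbar$ (MHz) | $3\Lambda/2$ |
|---|---|---|---|---|---|---|---|---|
| Thin, $\Lambda=100$ | 2 | $52\times78$ | 123 | 39 | 1896 | 2.86 | 4.6 | 150 |
| Thin, $\Lambda=20$ | 2 | $22\times33$ | 61 | 16.5 | 3695 | 6.76 | 26 | 30 |
| Thin, $\Lambda=1000$ | 5 | $195\times293$ | 460 | 58.5 | 1866 | 0.76 | 0.33 | 1500 |
| $\lambda=140$, $d=60$ | 5 | $125\times188$ | 295 | 37.5 | 1877 | 1.19 | 0.80 | 490 |
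| FePt, $d=50$ | – | $40\times60$ | 99 | – | 2235 | 3.72 | 7.8 | – |

The first two rows use the Pearl lengths of Ref. [2]. The second needs $\xi\approx1$ nm and is only a formal comparison. The fourth uses nominal values for YBa$_2$Cu$_3$O$_7$, in which pinning arrays with 20 nm spacing have been made [12].

The last row shows that the geometry also works without a superconductor. It uses the magnetized films of Ref. [5] and has four times the site density of the square lattice of Ref. [6]. Its cell area is about that of Ref. [7], but it needs no trapping light.

Two bounds show how much room is left. First, consider straight guides with spacing $a$, formed by a transverse field that nowhere exceeds $B_{\max}$ outside the films. We prove that their gradient obeys

$$
|B'|\le kB_{\max}\times\begin{cases}1/\sinh2\Delta&\text{for one film},\\[2pt] 2e^{-\Delta}\left[1+O(e^{-4\Delta})\right]&\text{for two films}.\end{cases} \tag{5}
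$$

The leading harmonic of Eq. (1) has $|B'|=kB_{\max}/\cosh\Delta$. At $\Delta=3.7$, this is within 0.1% of the two-film bound and 40 times the one-film bound.

Second, two thin films carrying at most the depairing current can produce an rms potential modulation of $E_R$ only if $a\ge3.4\sqrt{\Lambda\xi/\mathcal M}$. Our construction has $a\approx216\sqrt{\Lambda\xi/\mathcal M}$. It is thus optimal in its dependence on $\Lambda$, $\xi$, $m$ and $\mu$, though not in the prefactor.

The remaining quantities are estimates, derived in the SM. The tunneling rate is $t\approx0.02E_R$ along both axes, or $t/k_B\approx4\ \mu$K for the first row of Table I. For that row, escape to the films occurs at a rate of order $10\ \mathrm{s}^{-1}$, and Majorana loss at a few tens per second. Thermal vortex motion at 4 K flips spins at about $4\times10^2\ \mathrm{s}^{-1}$. The sum is below $10^{-3}\,t/\hbar$.

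Several limitations remain.

- The construction needs $a\gtrsim21\xi$, so it gains only when $\Lambda\gg\xi$.
- It gives a rectangular lattice for a single spin component.
- It does not improve the tolerance to disorder. For the first row, position errors of 1% spread the site energies by up to $1.4E_R$. A spread below $t$ would require errors of a few picometers or subsequent trimming.
- We have not analyzed loading the gap, electrostatic patch fields, or writing the flux pattern. Magnetic dot arrays are known to induce vortex–antivortex patterns [13].

In summary, a second film halves the exponent with which the confinement decays away from the surfaces and cancels the surface force at the sites. Together with a flux-neutral pattern, this gives a static vortex lattice whose period scales as $\sqrt{\Lambda\xi}$ rather than $\Lambda$.

---

# SUPPLEMENTARY INFORMATION

## I. Vortex–antivortex lattice

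In Sec. I A we solve the London equation for the two films. In Sec. I B we explain why the pattern must be neutral and estimate its stability. As in Ref. [2], antidots are treated as point sources of flux. Section I uses SI units.

### A. Field in the gap

The antidots of the row $y=0$ lie at

$$
x_j=(j+\tfrac12)s-u\sin\left[q(j+\tfrac12)s\right].
$$

This pattern is even in $x$, so its structure factor $F_m=N^{-1}\sum_{j=0}^{N-1}e^{-imqx_j}$ is real. Moreover, $F_0=1$ and $|F_m|\le1$. For $N=2$ one has $F_1=\sin qu$, and for $N>2$ one has $F_1\approx qu/2$.

The signed vortex density $\nu$ of the lower film has Fourier components

$$
\nu_{\mathbf G}=\frac{F_m}{sa}\qquad\text{at }\mathbf G=(mq,nk),\quad m+n\text{ odd}.
$$

All other components vanish.

We first recall the field of an isolated slab [14]. Let $z'$ be measured from its center, and set $Q^2=G^2+\lambda^{-2}$. Inside, each component obeys

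$$
\partial_{z'}^2B_z-Q^2B_z=-\Phi_0\nu_{\mathbf G}/\lambda^2 .
$$

The even solution is $\Phi_0\nu_{\mathbf G}/(\lambda Q)^2+C\cosh Qz'$. Matching it to a decaying exterior field requires $\partial_{z'}B_z=-GB_z$ at $z'=d/2$. The surface amplitude is then $F_m\beta_G$, with

$$
\beta_G=\frac{\Phi_0}{sa\,(1+2G\Lambda_G)},\qquad \Lambda_G=\frac{\lambda^2}{2}\left(G+Q\coth\frac{Qd}{2}\right). \tag{S1}
$$

For a thin film, $\Lambda_G\to\Lambda$. Since $\Lambda_G$ increases with $G$,

$$
\frac{\beta_G}{\beta_{G'}}\le\frac{G'}{G}\left(1+\frac1{2k\Lambda_k}\right)\qquad\text{for }G\ge G'\ge k. \tag{S2}
$$

Each film also reflects the field of the other, with a coefficient $0<r_G<1$. This multiplies the amplitudes by $S_G=(1-r_Ge^{-2Gz_0})^{-1}$, which lies between 1 and 1.001 for $\Delta\ge3.7$. The field in the gap is therefore

$$
\mathbf b=\sum_{\pm\mathbf G}b_{\mathbf G}\left[\hat{\mathbf G}\cosh Gz\,\sin(\mathbf G\cdot\mathbf r)-\hat{\mathbf z}\sinh Gz\,\cos(\mathbf G\cdot\mathbf r)\right], \tag{S3}
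$$

$$
b_{\mathbf G}=4F_mS_G\beta_Ge^{-Gz_0},
$$

where each pair $\pm\mathbf G$ is counted once.

The pairs $(m,n)=(0,1)$ and $(1,0)$ give Eq. (1). Equation (2) follows from $\mu\Phi_0=\mathcal Ma^2E_R$, with $S_k$ absorbed into $A$. The choice $b_2/b_1=1.3/46$ requires $F_1\approx0.028\,e^{\Delta/3}\beta_k/\beta_q$. For the superconducting films in Table I this lies between 0.12 and 0.17, so the bunching is mild.

The map $(x,y)\to(a_x/2-x,\,y+a)$ preserves $b_x$ and reverses $b_y$ and $b_z$. It leaves $|\mathbf B|$ unchanged, so all sites are equivalent.

### B. Neutrality and pinning

A thin film with sheet current $\mathbf K$ obeys

$$
B_z+\mu_0\Lambda(\nabla\times\mathbf K)_z=\Phi_0\nu .
$$

In a periodic state, the curl averages to zero over a cell. The mean of $B_z$ is then $\Phi_0\bar\nu$ at every height, whatever field is applied. A perpendicular bias can cancel this mean only in samples that are not much wider than $\Lambda$. Our pattern has $\bar\nu=0$ and needs no such bias.

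Between the rows, the phase gradient is about $\pi/s$. For $s=16\xi$ this is $0.2/\xi$, compared with the depairing value $1/(\sqrt3\,\xi)$ [15]. The condensate density is reduced by about 4%.

To estimate the stability of the pattern, let $\varepsilon=\Phi_0^2/(4\pi\mu_0\Lambda)$. At distances $r\ll\Lambda$, two vortices interact with energy $\mp2\varepsilon\ln r$, and an antidot of radius $R$ binds a vortex by $\varepsilon\ln(R/\xi)$ [2].

The condition $a\gtrsim\Lambda$ of Ref. [2] comes from comparing these two energies. Escape, however, depends on the change of the total interaction energy over a short displacement. In a regular pattern the forces largely cancel, leaving two contributions.

- The bunching, with line density $(1+2F_1\cos qx)/s$, exerts a force of at most about $4\pi F_1\varepsilon/s$ along the row.
- A displacement $\ell$ across the row lowers the energy by $\pi^2\varepsilon\ell^2/(3s^2)$.

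The mean forces of the neighboring rows cancel by symmetry. Take $R=2\xi$, $\ell=3\xi$, $s=16\xi$ and $F_1=0.17$. The two contributions are $0.40\varepsilon$ and $0.12\varepsilon$, against a binding energy of $0.69\varepsilon$. The remaining barrier is about $3\times10^4$ K for $\Lambda=100$ nm.

## II. Magnetic lattice

We bound the higher harmonics in Sec. II A and the surface potential in Sec. II B. These bounds give statements 1–4 in Sec. II C. Section II D estimates the tunneling, and Sec. II E treats magnetized films. We use the units of the main text and write $\zeta=k|z|$ and $g=G/k=\sqrt{16m^2/9+n^2}$.

### A. Higher harmonics

Each term of Eq. (S3) has modulus at most $|b_{\mathbf G}|\cosh g\zeta$. Apart from the two leading pairs, those with $g<4$ are:

- $(1,\pm2)$, with $g=\sqrt{52}/3$;
- $(2,\pm1)$, with $g=\sqrt{73}/3$;
- $(0,3)$, with $g=3$.

Equation (S2) and the third condition in Eq. (3) give

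$$
|b_{\mathbf G}|\le\frac{1.1\,b_1}{g}\,e^{-3.7(g-1)}\qquad(g\ge2). \tag{S4}
$$

Here the factor $e^{\Delta-3.7}$ is absorbed because $g-1\ge1$. The pairs $(1,\pm2)$ share the factor $F_1$ with $b_2$, so they also obey

$$
|b_{\mathbf G}|\le1.1\,b_2\,\frac{4}{3g}\,e^{-3.7(g-4/3)} .
$$

For $g\ge4$, note that $f_\sigma(\mathbf p)=e^{-\sigma p}/p$ is subharmonic in the punctured plane for $\sigma>0$:

$$
\nabla^2f_\sigma=e^{-\sigma p}\left(\frac{\sigma^2}{p}+\frac{\sigma}{p^2}+\frac1{p^3}\right)>0 .
$$

The points $\mathbf G/k$ are at least $5/3$ apart, so discs of radius $5/6$ around them are disjoint. Bounding each value by its average over the disc gives

$$
\sum_{\pm\mathbf G,\ g\ge4}\frac{e^{-\sigma g}}{g}\le\frac12\,\frac{36}{25\pi}\int_{p\ge19/6}f_\sigma\,d^2p=\frac{36}{25}\,\frac{e^{-19\sigma/6}}{\sigma}.
$$

Collecting the terms, we find $|\delta\mathbf b|\le\rho(\zeta)$, where

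$$
\begin{aligned}
\rho(\zeta)={}&0.031\cosh\frac{\sqrt{52}\,\zeta}{3}+0.039\cosh\frac{\sqrt{73}\,\zeta}{3}+0.011\cosh3\zeta\\
&+T(3.7-\zeta)+T(3.7+\zeta)
\end{aligned} \tag{S5}
$$

and $T(\sigma)=1474\,e^{-19\sigma/6}/\sigma$. The function $\rho$ increases with $\zeta$, and $\rho(0)<0.09$.

### B. Van der Waals potential

We treat the walls as identical planes and neglect retardation. An isotropic atom of polarizability $\alpha$ then has, in SI units [16],

$$
U(z)=\text{const}-\frac{\hbar}{2\pi^2\epsilon_0}\int_0^\infty\! d\omega\,\alpha(i\omega)\int_0^\infty\! dp\,\frac{p^2\,r\,e^{-2pz_0}\cosh2pz}{1-r^2e^{-4pz_0}} .
$$

Here $0\le r(p,i\omega)\le1$ is the electrostatic reflection coefficient. The difference $U(0)-U(z)$ is nonnegative and increases with $r$. Setting $r=1$ gives, in units of $E_R$,

$$
U(0)-U(z)\le\pi^3w\sum_{j=1,3,\dots}\left[\frac1{(j\Delta-\zeta)^3}+\frac1{(j\Delta+\zeta)^3}-\frac2{(j\Delta)^3}\right].
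$$

The right side is a series in $w\Delta^{-5}\zeta^2(\zeta/\Delta)^{2l}$, $l\ge0$, with positive coefficients. Under Eq. (3), it is therefore largest at $\Delta=3.7$ and $w=3$.

Each bracket is at most $12\zeta^2/(j\Delta-\zeta)^5$. For $\zeta\le2.6$, the terms $j\ge3$ thus contribute less than 0.2. Hence $U(0)-U(z)\le D(\zeta)$, with

$$
D(\zeta)=3\pi^3\left[\frac1{(3.7-\zeta)^3}+\frac1{(3.7+\zeta)^3}-\frac2{3.7^3}\right]+0.2 . \tag{S6}
$$

### C. Barrier and ground state

Statement 1 follows from Eq. (1) at $z=0$ and $\rho(0)<0.09$.

For general $z$, the triangle inequality gives $|\mathbf B|-B\ge L-P$ and $V\ge W\equiv L-P-D$, where

$$
L(\zeta)=\sqrt{100^2+46^2\sinh^2\zeta}-100,\qquad P(\zeta)=1.3\cosh\frac{4\zeta}{3}+\rho(\zeta).
$$

These closed expressions take the following values, with $L$ rounded down and $P$ and $D$ rounded up.

| $\zeta$ | 1 | 1.25 | 1.5 | 1.75 | 2 | 2.25 | 2.5 | 2.6 |
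|---|---|---|---|---|---|---|---|---|
| $L$ | 13.6 | 24.2 | 39.9 | 62.7 | 94.5 | 137.8 | 195.7 | 223.7 |
| $P$ | 3.4 | 5.1 | 8.0 | 13.3 | 23.4 | 43.4 | 86.2 | 115.6 |
| $D$ | 2.2 | 3.7 | 6.0 | 9.7 | 16.0 | 27.5 | 50.8 | 66.8 |
| $W$ | 8.0 | 15.4 | 25.9 | 39.7 | 55.1 | 66.9 | 58.7 | 41.3 |

The column $\zeta=2.25$ proves statement 3.

Both $L$ and $P$ increase with $\zeta$. For $\zeta\le1$, this gives $L-P\ge-3.4$. On each later interval of the table, $L$ at the left end exceeds $P$ at the right end. This proves statement 2.

For statement 4, use $U(z)\le U(0)$ and

$$
|\mathbf B|\le B+b_x+\frac{|\mathbf b|^2}{2B}.
$$

Take a trial state that is constant over one period in $x$:

$$
\psi=e^{-\sqrt v\,k^2y^2/2}\cos\frac{3\zeta}{2}\quad\text{for }\zeta\le\frac\pi3,\qquad v=\frac{b_1^2}{2B}=10.58 .
$$

It vanishes for larger $\zeta$. The term $b_x$ averages to zero over $x$, as do the cross terms between $m=0$ and $m\ne0$. Three contributions to the energy remain.

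- Since $\sin^2ky\le k^2y^2$, the motion along $y$ contributes at most $\sqrt v<3.26$.
- The motion along $z$ contributes $9/4+v\langle\sinh^2\zeta\rangle<3.96$. Here we used $\langle\cosh2\zeta\rangle=(27/26\pi)\sinh(2\pi/3)<1.322$.
- On the support of $\psi$, the leading harmonic is below 73.7, the other $m=0$ harmonics sum to less than 0.26, and $P<3.7$. They add at most $(2\times73.7\times0.26+3.7^2)/200<0.27$.

The total is below 7.5, which proves statement 4.

### D. Tunneling

Near the midplane, the potential is approximately separable:

$$
V\approx V_y\sin^2ky+V_x\sin^2\frac{q(x+a_x/4)}{2}+V_z\zeta^2+\text{const}.
$$

The depth along $y$ is $V_y=\sqrt{100^2+46^2}-100\approx10$. For $\Delta=3.7$ and $w=3$,

$$
V_z=v-\frac89b_2-\frac{12\pi^3w}{\Delta^5}\approx7.8,
$$

so that $\langle\zeta^2\rangle\approx0.18$. Averaging the $b_2$ term over the transverse ground state gives

$$
V_x\approx2b_2\left\langle\cosh\frac{4\zeta}3\right\rangle\left\langle\frac{B}{|\mathbf B|}\right\rangle\approx2.9 .
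$$

This is 6.5 times the recoil energy $4E_R/9$ associated with $a_x$. The neglected couplings, and the geometric potential of the spin, are of order $0.2E_R$.

The standard deep-lattice formula [1] gives $t_y\approx0.023E_R$ and $t_x\approx0.025E_R$. It overestimates the tunneling somewhat at these depths, so we quote $t\approx0.02E_R$. Since $V_y$ varies roughly as $1/B$, the bias tunes the anisotropy.

### E. Magnetized films

Section II C uses only the values of $B$, $b_1$ and $b_2$ and the bounds (S5) and (S6). We now verify these bounds for two films with opposite perpendicular magnetization $M_s$. The magnetized regions are the stripes $|y-2ja|<a/2+u\cos qx$, and we assume that the surfaces are planarized.

Apart from the mean, which creates no external field, the Fourier coefficients vanish unless $m+n$ is odd. They are

$$
M_{\pm1,0}=\frac{M_sku}{2\pi},\qquad |M_{mn}|=\frac{M_s|J_m(nku)|}{\pi|n|}\quad(n\neq0),
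$$

where $J_m$ is a Bessel function. Equation (S3) holds, in SI units, with $b_{\mathbf G}=2\mu_0M_{mn}(1-e^{-Gd})e^{-Gz_0}$.

Take $M_s=800$ kA/m and $d=50$ nm [5], with $a=40$ nm and $ku=0.20$. These give $A=2235$, $\Delta=3.88$ and $b_2=1.3$. Also $w=3.72<3(\Delta/3.7)^5$, so Eq. (S6) applies.

To check Eq. (S4), note that $J_0(ku)(1-e^{-kd})>0.97$. It therefore suffices that $g|J_m(nku)|/|n|\le1$. For $m=0$ this is immediate. For $m\ne0$ it follows from $|J_m|\le1/\sqrt2$ and $|mJ_m(x)|\le|x|$.

Finally, the amplitudes of the pairs $(1,\pm2)$ sum to less than 0.042, and those of $(2,\pm1)$ to less than 0.001. Together they lie below the first two terms of Eq. (S5). Statements 1–4 therefore hold.

## III. Limits on the design

Section III A proves Eq. (5). Section III B proves the lower bound on the lattice constant.

### A. Gradient at a given distance

For a field independent of $x$, Maxwell's equations make $f=B_y-iB_z$ an analytic function of $\tau=y+iz$. We include any transverse bias in $f$. Assume that $|f|\le B_{\max}$ in the free region and that $f(ja)=0$ for all integers $j$.

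Let $\chi_j$ map the free region conformally onto the unit disc, with $\chi_j(ja)=0$. Repeated use of the Schwarz lemma gives $|f|\le B_{\max}\prod_j|\chi_j|$ for any finite set of $j$. Hence

$$
|f'(0)|\le B_{\max}|\chi_0'(0)|\prod_{j\ne0}|\chi_j(0)| .
$$

For one film, the free region is $z>-z_0$, and $\chi_j=(\tau-ja)/(\tau-ja+2iz_0)$. Euler's product for $\sinh$ gives

$$
\frac{|f'(0)|}{B_{\max}}\le\frac1{2z_0}\prod_{j\ge1}\frac{j^2a^2}{j^2a^2+4z_0^2}=\frac{k}{\sinh2\Delta}.
$$

For two films, the free region is $|z|<z_0$, and $\chi_j=\tanh[\pi(\tau-ja)/4z_0]$. We write the Jacobi theta functions in terms of their nome. The product formula for $\theta_4$ and Jacobi's imaginary transformation [17] give

$$
\frac{|f'(0)|}{B_{\max}}\le\frac{\pi}{4z_0}\,\theta_4^2\!\left(e^{-\pi a/2z_0}\right)=\frac k2\,\theta_2^2\!\left(e^{-2\Delta}\right)=2ke^{-\Delta}\Big(\sum_{j\ge0}e^{-2\Delta j(j+1)}\Big)^2 .
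$$

This proves Eq. (5). The leading harmonic of Eq. (1) is $f=b_1\sin k\tau$, whose maximum modulus in the gap is $b_1\cosh\Delta$.

### B. Scaling with the film parameters

We return to SI units. A Fourier component $\mathbf K_{\mathbf G}$ of a divergence-free sheet current creates parallel and perpendicular fields, each of amplitude at most $\mu_0|\mathbf K_{\mathbf G}|/2$.

Suppose that a periodic current pattern obeys $|\mathbf K|\le K_d$, where $K_d=\Phi_0/(3\sqrt3\pi\mu_0\Lambda\xi)$ is the depairing current [15]. By Parseval's theorem, the rms field of each film on any parallel plane is at most $\mu_0K_d/\sqrt2$.

For any uniform bias, static or rotating, the Zeeman potential differs from a constant by at most $\mu|\mathbf b|$. With two films, its rms modulation is therefore at most $\sqrt2\,\mu\mu_0K_d$. Requiring this to reach $E_R=\mu\Phi_0/(\mathcal Ma^2)$ gives

$$
a^2\ge\frac{3\sqrt3\,\pi}{\sqrt2}\,\frac{\Lambda\xi}{\mathcal M}.
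$$

## IV. Noise and decoherence

Section IV A estimates the escape and Majorana rates. Section IV B treats static and thermal displacements of the vortices. All results in this section are estimates, and the numbers refer to the first row of Table I, where $E_R/\hbar=2.9\times10^7\ \mathrm{s}^{-1}$.

### A. Escape and Majorana loss

We apply the WKB formula to the lower envelope $W$, at the energy $E=8$. The trapezoidal rule on the table of Sec. II C gives

$$
2\int\sqrt{W-E}\,d\zeta\approx16 .
$$

With $\hbar\omega_z=2\sqrt{V_z}\,E_R$, the escape rate is about $(\omega_z/\pi)e^{-16}\approx6\ \mathrm{s}^{-1}$.

For Majorana loss we use Landau's semiclassical formula [18]. The trapped and untrapped levels meet where $B^2+b_1^2(\sin^2ky+\sinh^2kz)=0$. Along $y$, this occurs at $ky=i\kappa_c$, with $\kappa_c=\operatorname{arsinh}(100/46)=1.52$. The transition probability is of order $e^{-I}$, where

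$$
I=2\int_0^{\kappa_c}\left[\sqrt{B+E}-\sqrt{B+E-\sqrt{B^2-b_1^2\sinh^2\kappa}}\,\right]d\kappa .
$$

The integrand decreases with $\kappa$. At $\kappa=0.25,0.5,\dots,1.5$ it exceeds $7.4$, $7.0$, $6.4$, $5.5$, $4.0$ and $1.0$, so $I>15.6$. The attempt frequency is $2\sqrt v\,E_R/\hbar$, which gives a rate of about $30\ \mathrm{s}^{-1}$.

This estimate uses the Zeeman splitting of helium. It does not carry over to alkali atoms, whose splittings are smaller.

### B. Displacements of the vortices

Let the vortices in two thin films be displaced independently, with variance $\sigma^2$ per Cartesian component. A displacement $\mathbf u$ changes the vortex density at wave vector $\mathbf p$ by an amount of modulus $|\mathbf p\cdot\mathbf u|$.

To first order, the site energy shifts by $\mu\,\delta b_x$. We bound the film response at wave vector $p$ by $\Phi_0/(2p\Lambda)$, and denote the angle of $\mathbf p$ by $\phi$. The position-averaged variance is then

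$$
\delta E^2\le\frac{2\sigma^2}{sa}\left(\frac{\mu\Phi_0}{2\Lambda}\right)^2\int\frac{d^2p}{4\pi^2}\,\cos^2\phi\;e^{-2pz_0}=\left(\frac{\mu\Phi_0}{2\Lambda}\right)^2\frac{\sigma^2}{8\pi\,sa\,z_0^2}.
$$

Numerically, $\delta E\lesssim4.5E_R\,(\sigma/\mathrm{nm})$. Errors distributed uniformly within $\pm0.01a$ give $\delta E\lesssim1.4E_R$.

For thermal motion we adopt the overdamped model of Ref. [2]. It has spring constant $k_p$, viscosity $\eta$, relaxation rate $\omega_d=k_p/\eta$ and $\sigma^2=k_BT/k_p$.

The bounds on the variances of $\delta b_y$ and $\delta b_z$ are one and two times the bound for $\delta b_x$. Each noise spectrum is at most $2/\omega_d$ times the corresponding variance. For spin 1, the golden rule then gives

$$
\Gamma_{\rm sf}\lesssim\frac{3\,\delta E^2}{\hbar^2\omega_d},
$$

with $\delta E$ given by the bound above.

We take $\eta=10^{-14}$ kg/s and $k_p=\Phi_0^2/(2\mu_0\Lambda sa)=8\times10^{-3}$ N/m, the values of Ref. [2] at our vortex density. Here the antidots must supply this stiffness, and their natural scale $\varepsilon/R^2$ is about ten times larger. At 4 K we find $\sigma=0.08$ nm and $\Gamma_{\rm sf}\approx4\times10^2\ \mathrm{s}^{-1}$. This rate scales as $T/k_p^2$.
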